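\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\define}{\textbf}
\renewcommand{\tilde}{\widetilde}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[]{Free sums, rational dilates and necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon expressed the Ehrhart polynomial of a free sum through the weighted $h^*$-polynomials of its summands, and proved that the Ehrhart polynomials of the iterated free sums $P^{\oplus n}$ carry the same information as the lattice point counts of the rational dilates of $P$. We give a short, self-contained proof. The new step is that, for a prime $p$, the polytopes $mP^{\oplus p}$ and $\frac{m}{p}P$ contain the same number of lattice points modulo $p$, as one sees by rotating the summands. This replaces the positivity theorem and the limiting argument in the original proof of the equivalence. It also shows that a single free sum suffices: one may take $P^{\oplus p}$ for any prime $p$ exceeding the square of the normalized volume of $P$.
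\end{abstract}

\maketitle

Throughout, $P \subseteq N_P \otimes \R$ and $Q \subseteq N_Q \otimes \R$ are full-dimensional polytopes with vertices in the lattices $N_P$ and $N_Q$. Each contains the origin, possibly on its boundary. We set $d = \dim P$ and leave aside the trivial case of a polytope that is a point. The \define{free sum} is
\[
P \oplus Q = \conv\big( (P \times \{0\}) \cup (\{0\} \times Q) \big),
\]
taken with the lattice $N_P \oplus N_Q$, and $P^{\oplus n}$ is the free sum of $n$ copies of $P$. For $\lambda \ge 0$, put
\[
f(P;\lambda) = \#(\lambda P \cap N_P).
\]
The restriction of this function to integers is the \define{Ehrhart polynomial} \cite{Ehrhart}. The main result of \cite{FreeSums} computes the Ehrhart polynomial of $P \oplus Q$ from the rational dilates of $P$ and $Q$, and shows in return that the Ehrhart polynomials of the $P^{\oplus n}$ determine $f(P;\lambda)$ for every rational $\lambda$. The aim of this note is a simpler proof of that result, which is Theorem~\ref{t:main} below. No result from Ehrhart theory is assumed.

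The \define{gauge} of a vector $v$ is $|v|_P = \min\{ \lambda \ge 0 \mid v \in \lambda P \}$, or $\infty$ if $v$ lies outside the cone $C_P = \bigcup_{\lambda \ge 0} \lambda P$. We drop the subscript when it is clear. Since $P$ is compact, convex and contains the origin, the minimum is attained and
\[
v \in \lambda P \iff |v| \le \lambda .
\]
Each facet $F$ that misses the origin lies in a hyperplane $\langle u_F, \cdot \rangle = m_F$, with $u_F \in \Hom(N_P,\Z)$ primitive and $m_F \in \Z_{>0}$. The cones over these facets cover $C_P$, and on the cone over $F$ the gauge equals $\langle u_F, \cdot \rangle / m_F$. So on $L_P = C_P \cap N_P$ the gauge takes values in $\frac{1}{r_P}\Z$, where $r_P$ is the least common multiple of the $m_F$.

We need one standard fact about free sums.

\begin{lemma}\label{l:add}
For all $v$ and $w$, we have $|(v,w)|_{P \oplus Q} = |v|_P + |w|_Q$.
\end{lemma}
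\begin{proof}
As $P$ and $Q$ are convex, $\lambda(P \oplus Q)$ is the union of the sets $aP \times bQ$ with $a,b \ge 0$ and $a + b = \lambda$. It therefore contains $(v,w)$ exactly when $|v|_P + |w|_Q \le \lambda$.
\end{proof}

The \define{$h^*$-polynomial} and the \define{weighted $h^*$-polynomial} \cite{Weighted} are
\[
h^*(P;t) = (1-t)^{d+1} \sum_{m \in \Z_{\ge 0}} f(P;m)\, t^m,
\qquad
\tilde{h}(P;t) = (1-t)^{d} \sum_{v \in L_P} t^{|v|}.
\]
The second definition agrees with \cite[(4)]{FreeSums}, because for $\lambda > 0$ the points of gauge $\lambda$ make up the facets of $\lambda P$ that miss the origin. We treat both expressions as formal power series in $t^{1/r_P}$. They are in fact polynomials with non-negative coefficients. This is proved in Lemma~\ref{l:box}, but is not used before then. Let $\Psi$ be the operator on such series that replaces each $t^j$ by $t^{\lceil j \rceil}$.

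The following theorem is due to Stapledon \cite[Lemma~4, (8), (9)]{FreeSums}, apart from the remainder formula in (b).

\begin{theorem}\label{t:main}
Let $P$ and $Q$ be as above.
\begin{enumerate}[\rm (a)]
\item We have $\tilde{h}(P \oplus Q;t) = \tilde{h}(P;t)\tilde{h}(Q;t)$ and $h^*(P;t) = \Psi(\tilde{h}(P;t))$. Hence
\[
h^*(P \oplus Q;t) = \Psi\big(\tilde{h}(P;t)\tilde{h}(Q;t)\big).
\]
\item The two families
\[
\big( f(P;\lambda) \big)_{\lambda \in \Q_{\ge 0}}
\quad \text{and} \quad
\big( f(P^{\oplus n};m) \big)_{n \in \Z_{>0},\ m \in \Z_{\ge 0}}
\]
determine each other. Explicitly, for fixed $\lambda$ and every sufficiently large prime $p$, the number $f(P;\lambda)$ is the remainder of $f(P^{\oplus p};\lceil p\lambda \rceil)$ on division by $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemma~\ref{l:add}, $L_{P \oplus Q} = L_P \times L_Q$ and $t^{|(v,w)|} = t^{|v|} t^{|w|}$. Dimensions add, so summing over $(v,w)$ gives the first identity. A point $v \in L_P$ is counted by $f(P;m)$ exactly for the integers $m \ge \lceil |v| \rceil$, so
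\begin{equation}\label{e:round}
h^*(P;t) = (1-t)^d \sum_{v \in L_P} t^{\lceil |v| \rceil}.
\end{equation}
This is $\Psi(\tilde{h}(P;t))$, since $\Psi$ commutes with multiplication by $1-t$.

(b) By Lemma~\ref{l:add},
\begin{equation}\label{e:tuples}
f(P^{\oplus n};m) = \#\{ (v_1,\ldots,v_n) \in L_P^{\,n} \;:\; |v_1| + \cdots + |v_n| \le m \}.
\end{equation}
The first family gives the number of lattice points of each gauge, and so it determines the second.

Conversely, let $n = p$ be prime, and rotate the tuples in \eqref{e:tuples} cyclically. Every orbit has size $p$, except for the fixed tuples $(v,\ldots,v)$, which correspond to the points with $|v| \le m/p$. Therefore
\begin{equation}\label{e:necklace}
f(P^{\oplus p};m) \equiv f(P;m/p) \pmod{p}.
\end{equation}
Take $m = \lceil p\lambda \rceil$, so that $\lambda \le m/p < \lambda + 1/p$. For large $p$, the interval $(\lambda, \lambda + 1/p)$ misses $\frac{1}{r_P}\Z$, so the right side of \eqref{e:necklace} equals $f(P;\lambda)$. Once also $p > f(P;\lambda)$, this number is the remainder of the left side.
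\end{proof}

\begin{example}
The segments $P = [-2,2]$ and $Q = [-1,3]$ of \cite[Example~1]{FreeSums} share the Ehrhart polynomial $4m+1$. The polytopes $P^{\oplus 3}$ and $Q^{\oplus 3}$ contain $25$ and $23$ lattice points. The remainders modulo $3$ are $1$ and $2$, and these are the numbers of integers in $\frac13 P = [-\frac23,\frac23]$ and $\frac13 Q = [-\frac13,1]$.
\end{example}

\begin{remark}\label{r:compare}
We claim no new idea in part (a). Lemma~\ref{l:add} restates the boundary decomposition \cite[(1)]{FreeSums}, the identity $h^* = \Psi(\tilde{h})$ comes from \cite{Weighted}, and Liu \cite[Section~5]{Liu} also presents these formulas by means of the gauge.

The simplification is in part (b). The proof in \cite{FreeSums} passes to generating functions and applies both identities of (a). It then quotes from \cite{Weighted} the theorem that $\tilde{h}(P;t)$ is a polynomial with non-negative coefficients, applies inequalities of Harris \cite{Harris}, and recovers the values of $\tilde{h}(P;t)$ at positive real numbers as limits of $n$-th roots. The proof above uses only Lemma~\ref{l:add} and one orbit count, and it reads each $f(P;\lambda)$ off a single value of a single Ehrhart polynomial.
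\end{remark}

\begin{remark}
The orbit count is the one in the classical necklace proof of Fermat's little theorem; see \cite{Golomb}. Lattice points fixed by a symmetry of a polytope are the subject of equivariant Ehrhart theory \cite{Equivariant}, where Elia, Kim and Supina \cite[Theorem~3.45]{EKS} found a congruence modulo $p$ for the $h^*$-polynomial of the permutahedron on $p$ letters. We know of no earlier use of \eqref{e:necklace} to count points in rational dilates. For the general theory of such dilates, see \cite{BER}.
\end{remark}

The equivalence is also stated in \cite[Corollary~14]{FreeSums} for numerators, in a form that does not refer to $d$. In that setting the rotation argument becomes the Frobenius congruence. Write $\tilde{h}(P;t) = \sum_{j \in \Q_{\ge 0}} \tilde{h}_j t^j$.

\begin{corollary}\label{c:frobenius}
For every prime $p$,
\begin{equation}\label{e:frobenius}
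h^*(P^{\oplus p};t) \equiv \sum_{j} \tilde{h}_j\, t^{\lceil pj \rceil} \pmod{p}.
\end{equation}
Moreover, $\tilde{h}(P;t)$ and the sequence $(h^*(P^{\oplus n};t))_{n \ge 1}$ determine each other.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:main}(a), $h^*(P^{\oplus n};t) = \Psi(\tilde{h}(P;t)^n)$. Thus $\tilde{h}(P;t)$ determines the sequence, and \eqref{e:frobenius} follows from $\tilde{h}(P;t)^p \equiv \tilde{h}(P;t^p)$. For fixed $j$ and large $p$, no other element of $\frac{1}{r_P}\Z$ is within $1/p$ of $j$, so the coefficient of $t^{\lceil pj \rceil}$ on the right of \eqref{e:frobenius} is $\tilde{h}_j$. An integer is determined by its residues modulo all large primes.
\end{proof}

Positivity can likewise be removed from the proof in \cite[Corollary~9]{FreeSums} of the following criterion. The criterion is due to Beck, Jayawant and McAllister \cite{BJM} and extends a theorem of Braun \cite{Braun}. We compare exponents as in \cite{FreeSums}, but do so on the lattice points themselves.

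\begin{corollary}
The identity $h^*(P \oplus Q;t) = h^*(P;t)h^*(Q;t)$ holds if and only if $r_P = 1$ or $r_Q = 1$.
\end{corollary}
\begin{proof}
By \eqref{e:round} and Lemma~\ref{l:add}, the identity says that
\[
\sum_{(v,w) \in L_P \times L_Q} t^{\lceil |v| + |w| \rceil} = \sum_{(v,w) \in L_P \times L_Q} t^{\lceil |v| \rceil + \lceil |w| \rceil}.
\]
Both sums converge at $t = 1/2$, as lattice point counts grow at most polynomially. There each term on the left is at least the matching term on the right. So the identity holds exactly when the two exponents agree for every pair $(v,w)$. They do agree if $r_P = 1$ or $r_Q = 1$.

If $r_P > 1$, choose a facet $F$ with $m_F \ge 2$ and a lattice point $v_0$ with $\langle u_F, v_0 \rangle = 1$. The sum $s$ of the vertices of $F$ is interior to the cone over $F$, so $v = v_0 + ks$ lies in that cone for a large integer $k$. Then $|v|$ has fractional part $1/m_F \in (0,1/2]$. If also $r_Q > 1$, choose $w$ in the same way. For this pair the exponents differ by $1$.
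\end{proof}

It remains to show that the series in Theorem~\ref{t:main} are polynomials with non-negative coefficients. This is due to Ehrhart and Stanley \cite{Ehrhart,Stanley} for $h^*$, and to Stapledon \cite{Weighted} for $\tilde{h}$. It is quoted as background in \cite{FreeSums}. For completeness we include a proof by the standard method of half-open cones \cite{KV}; compare \cite{BB}. The statement for $h^*$ follows on applying $\Psi$. Let $\Vol$ denote the \define{normalized volume}, for which a fundamental domain of $N_P$ has volume $d!$.

\begin{lemma}\label{l:box}
The series $\tilde{h}(P;t)$ is a sum of $\Vol(P)$ monomials $t^j$, with repetitions allowed. Each exponent $j$ lies in $[0,d]$ and has denominator at most $\Vol(P)$.
\end{lemma}
\begin{proof}
Triangulate each facet that misses the origin, using no new vertices. The cones over the resulting $(d-1)$-simplices $\sigma$ cover $C_P$ and have disjoint interiors. Fix $z \in C_P$ on none of the hyperplanes spanned by the facets of these cones. For each $v \in C_P$, exactly one of the cones contains $v + \varepsilon z$ in its interior for all small $\varepsilon > 0$. Assign $v$ to that cone.

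Let $\sigma$ have vertices $e_1,\ldots,e_d$, and write $z = \sum z_i e_i$, so that all $z_i \ne 0$. The points assigned to its cone are the $\sum a_i e_i$ with $a_i \ge 0$ when $z_i > 0$, and $a_i > 0$ when $z_i < 0$. Such a point has gauge $\sum a_i$. Let $B_\sigma$ be the set of lattice points with $a_i \in [0,1)$ when $z_i > 0$, and $a_i \in (0,1]$ when $z_i < 0$. The lattice points assigned to the cone are the points $b + \sum n_i e_i$ with $b \in B_\sigma$ and $n_i \in \Z_{\ge 0}$, each occurring once. Summing geometric series gives
\[
\tilde{h}(P;t) = \sum_{\sigma} \sum_{b \in B_\sigma} t^{|b|}, \qquad 0 \le |b| \le d.
\]
Finally, $B_\sigma$ is a set of representatives for $N_P / \sum \Z e_i$, a group of order $V_\sigma = \Vol(\conv(\sigma \cup \{0\}))$. Hence $V_\sigma |b| \in \Z$ for $b \in B_\sigma$, and the number of terms is $\sum_\sigma V_\sigma = \Vol(P)$.
\end{proof}

With these bounds, the congruence \eqref{e:frobenius} sharpens the equivalence: one free sum does the work of infinitely many.

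\begin{corollary}\label{c:one}
Let $V = \Vol(P)$, and let $p > V^2$ be prime. Then $p$ and $h^*(P^{\oplus p};t)$ determine $\tilde{h}(P;t)$, as follows. Find $V$ from $V^p = h^*(P^{\oplus p};1)$. Replace each coefficient of $h^*(P^{\oplus p};t)$ by its remainder modulo $p$. Then replace each surviving power $t^m$ by $t^j$, where $j$ is the unique fraction in $(\frac{m-1}{p}, \frac{m}{p}]$ with denominator at most $V$.
\end{corollary}
\begin{proof}
By Theorem~\ref{t:main}(a) and Lemma~\ref{l:box}, $h^*(P^{\oplus p};1) = \tilde{h}(P;1)^p = V^p$. Distinct fractions with denominators at most $V$ differ by at least $1/V^2 > 1/p$, so $j \mapsto \lceil pj \rceil$ is injective on them. By Lemma~\ref{l:box}, every exponent of $\tilde{h}(P;t)$ is such a fraction, and $0 \le \tilde{h}_j \le V < p$. Now apply \eqref{e:frobenius}.
\end{proof}

\begin{remark}
The asymptotic statements that accompany the equivalence in \cite[Corollary~14, Remark~15]{FreeSums} were not needed above. They follow from what we have proved by Harris's argument \cite{Harris}, which we recall. The polynomial $\tilde{h}(P;t)^n$ has non-negative coefficients, and $\Psi$ raises each of its exponents by an amount in $[0, 1 - 1/r_P]$. So for real $x > 0$, the ratio
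\[
h^*(P^{\oplus n};x) \big/ \tilde{h}(P;x)^n
\]
lies between $1$ and $x^{1 - 1/r_P}$. Thus $h^*(P^{\oplus n};x)^{1/n} \to \tilde{h}(P;x)$ as $n \to \infty$, and the polynomials $h^*(P^{\oplus n};t)$ for $n$ in any infinite set determine $\tilde{h}(P;t)$.
\end{remark}

\end{document}
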